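\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZZ}{\Z_2\times\Z_2}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
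\newcommand{\so}[1]{\mathfrak{so}(#1)}
\newcommand{\su}[1]{\mathfrak{su}(#1)}
\newcommand{\sy}[1]{\mathfrak{sp}(#1)}
\newcommand{\un}[1]{\mathfrak u(#1)}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exceptional $\ZZ$--symmetric spaces via restricted roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C30, 53C35; 17B40}
\keywords{$\ZZ$--symmetric space, commuting involutions, restricted roots}

\begin{abstract}
We give a short proof of Kollross's classification of the $\ZZ$--symmetric
spaces of the compact exceptional Lie groups and of $\mathrm{Spin}(8)$. With
two exceptions, a Klein four-group of automorphisms of an exceptional Lie
algebra is generated by two conjugate involutions, and is therefore given by a
sign character of a restricted root lattice. Up to the Weyl groups there are
$22$ such characters, one for each of the remaining spaces.
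\end{abstract}

\maketitle

\section{Introduction and results}

Lutz~\cite{lutz} extended the theory of symmetric spaces by allowing a finite
abelian group of symmetries at each point. We are concerned with the smallest
noncyclic case.

\begin{definition}
A \emph{four-group} on a Lie algebra $\fg$ is a subgroup
$\Gamma=\{1,\s,\tau,\s\tau\}$ of $\Aut\fg$ isomorphic to $\ZZ$. Its
\emph{fixed algebra} is $\fk=\fg^\s\cap\fg^\tau$. Its \emph{type} is the
unordered triple of the conjugacy classes of $\s$, $\tau$, $\s\tau$ in
$\Aut\fg$.
\end{definition}

The pairs $(\fg,\fk)$ are the infinitesimal form of the $\ZZ$--symmetric
spaces. Bahturin and Goze~\cite{bg} classified them for the classical simple
Lie algebras other than $\so8$, and Kollross~\cite{kollross} did so for $\so8$
and the exceptional ones. Our aim is a simpler proof of Kollross's two theorems.
His list is reproduced in Table~\ref{TMain}, where classes of involutions carry
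Cartan's labels, see Table~\ref{TInv}.

\begin{table}[ht]
\footnotesize\setlength{\tabcolsep}{3pt}\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|l|}
\hline $\fg$ & Type & $\fk$\\ \hline\hline
$\fe_6$ & E\,I-I-II & $\so6+\R$\\
 & E\,I-I-III & $\sy2+\sy2$\\
 & E\,I-II-IV\,$^*$ & $\sy3+\sy1$\\
 & E\,II-II-II & $\su3+\su3+\R^2$\\
 & E\,II-II-III & $\su4+\sy1+\sy1+\R$\\
 & E\,II-III-III & $\su5+\R^2$\\
 & E\,III-III-III & $\so8+\R^2$\\
 & E\,III-IV-IV & $\so9$\\ \hline
$\ff_4$ & F\,I-I-I & $\un3+\R$\\
 & F\,I-I-II & $\sy2+\sy1+\sy1$\\
 & F\,II-II-II & $\so8$\\ \hline
$\fg_2$ & G-G-G & $\R^2$\\ \hline
\end{tabular}\,%
\begin{tabular}{|c|l|l|}
\hline $\fg$ & Type & $\fk$\\ \hline\hline
$\fe_7$ & E\,V-V-V & $\so8$\\
 & E\,V-V-VI & $\su4+\su4+\R$\\
 & E\,V-V-VII & $\sy4$\\
 & E\,V-VI-VII\,$^*$ & $\su6+\sy1+\R$\\
 & E\,VI-VI-VI & $\so8+\so4+\sy1$\\
 & E\,VI-VI-VI & $\un6+\R$\\
 & E\,VI-VII-VII & $\so{10}+\R^2$\\
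 & E\,VII-VII-VII & $\ff_4$\\ \hline
$\fe_8$ & E\,VIII-VIII-VIII & $\so8+\so8$\\
 & E\,VIII-VIII-IX & $\su8+\R$\\
 & E\,VIII-IX-IX & $\so{12}+\sy1+\sy1$\\
 & E\,IX-IX-IX & $\fe_6+\R^2$\\ \hline
\end{tabular}
\medskip
\caption{Four-groups on the exceptional Lie algebras.}\label{TMain}
\end{table}

Kollross tabulates all symmetric subalgebras of symmetric subalgebras and sieves
them with a dimension identity. He removes a last false candidate using Dynkin's
tables of subalgebras, and realizes the true ones by six constructions. Huang
and Yu~\cite{hy} compute the centralizer of each involution in $\Aut\fg$ as a
possibly disconnected group, list its classes of involutions, and identify these
by means of the isotropy representation. They obtain the four-groups up to
conjugacy. The list can also be extracted from Berger's classification of
semisimple symmetric pairs~\cite{berger}, which amounts to that of
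\emph{ordered} pairs of commuting involutions; see \cite{helminck,ch,bi} for
later approaches to it.

\begin{theorem}\label{Th1}
Let $\fg$ be a compact Lie algebra of type $\fe_6$, $\fe_7$, $\fe_8$, $\ff_4$ or
$\fg_2$. The type and the fixed algebra of any four-group on $\fg$ are given by
a row of Table~\ref{TMain}. Every row is realized by a four-group, which is
unique up to conjugacy in $\Aut\fg$.
\end{theorem}

This is \cite[Theorem~1.2]{kollross}, together with the uniqueness
from~\cite{hy}. Our proof uses the freedom to choose the generators of $\Gamma$.
There are so few classes of involutions that, outside the two starred rows, two
of the three involutions in $\Gamma$ must be conjugate
(Section~\ref{SClass}). Two commuting conjugate involutions differ by a sign
character of the restricted root lattice, and both the type and $\fk$ can be
read off from the roots on which this character is trivial
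(Section~\ref{SCon}). Each unstarred row appears exactly once in this way, and
nothing else appears. So existence and completeness are proved together, with
no candidates to exclude and no centralizers or branching rules to compute. The
only table we quote is that of the ordinary symmetric spaces with their
restricted roots.

The description of conjugate pairs is not new, although we prove what we need of
it. The characters are the signatures of Oshima and Sekiguchi~\cite{os}; compare
the quadratic elements of Helminck~\cite{helminck} and the conjugate case
in~\cite{bi}. Geometrically they give the polars and meridians of Chen and
Nagano~\cite{cn}, and the root systems of meridians were determined by Nagano
and Sumi~\cite{ns}. Example~\ref{EgSplit} is Kollross's Example~3.3, and the two
groups of Example~\ref{EgTwo} occur in the same form in~\cite{hy}. What we add
is the reduction of the whole classification to the conjugate case, which we
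have not seen used before.

\begin{theorem}[{\cite[Theorem~1.3]{kollross}}]\label{Th2}
Up to automorphisms of $\so8$, the fixed algebras of the four-groups on $\so8$
are the block diagonal subalgebras
\begin{enumerate}
\item $\so{n_1}+\dots+\so{n_r}$, where $r\in\{3,4\}$, $n_i\ge1$ and
$n_1+\dots+n_r=8$;
\item $\un3+\un1$.
\end{enumerate}
\end{theorem}

In Section~\ref{SSpin} we deduce this from linear algebra and one application of
triality.

\section{Preliminaries}

If $\Gamma=\{1,\s,\tau,\s\tau\}$ is a four-group on $\fg$ with fixed algebra
$\fk$, the decomposition of $\fg$ into joint eigenspaces gives, as
in~\cite{kollross},
\begin{equation}\label{EqDim}
\dim\fg+2\dim\fk=\dim\fg^\s+\dim\fg^\tau+\dim\fg^{\s\tau}.
\end{equation}

Let $\s$ be an involution of a compact Lie algebra $\fg$, with
$(+1)$-eigenspace $\fh$ and $(-1)$-eigenspace $\fp$. Choose a maximal abelian
subspace $\fa\subset\fp$, and for $\lambda\in\fa^*$ put
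\[
\fg_\lambda=\{Y\in\fg_\CC\mid [X,Y]=i\lambda(X)Y\text{ for all }X\in\fa\}.
\]
The $\lambda\neq0$ with $\fg_\lambda\ne0$ form the \emph{restricted root system}
$\Sigma$ of the symmetric pair $(\fg,\fh)$, and $\dim_\CC\fg_\lambda$ is the
\emph{multiplicity} of $\lambda$. We write multiplicities in parentheses, in
order of decreasing root length. Let $W$ be the Weyl group of $\Sigma$, and let
$H,A\subset\Inn\fg$ be the connected subgroups corresponding to $\fh,\fa$. The
pair is \emph{split} if $\fa$ is a Cartan subalgebra of $\fg$. In that case
$\Sigma$ is the root system of $\fg$, with all multiplicities~$1$.

We use three standard facts about a single involution. For (F1) and (F3) see
\cite[Ch.~VIII, \S5, and Ch.~X, Tables~V and~VI]{helgason} or~\cite{araki}; for
(F2) see \cite[Ch.~V, \S6, and Ch.~VII, \S2]{helgason}.

\begin{enumerate}
\item[(F1)] The conjugacy classes of involutions of the exceptional Lie algebras
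are those of Table~\ref{TInv}. All are inner except E\,I and E\,IV, and $\fp$ is
always an irreducible real $\fh$-module. The group $\Aut\fg/\Inn\fg$ has order
$2$ for $\fe_6$ and is trivial for the other four.
\item[(F2)] For simple $\fg$ we have $\Inn\fg=HAH$, and each element of $W$ is
induced by an element of $H$ normalizing $\fa$.
\item[(F3)] An irreducible symmetric pair of compact type has an irreducible
restricted root system, and is determined up to isomorphism by this system with
its multiplicities. The entries we need are those of Table~\ref{TInv}, the split
pairs
\begin{equation}\label{EqSplit}
(\su n,\so n),\quad(\sy n,\un n),\quad
(\so n,\so{\lfloor n/2\rfloor}+\so{\lceil n/2\rceil}),
\end{equation}
and the following:
\[
\begin{array}{ll}
A_1(m) & (\so{m+2},\so{m+1}),\\
B_r(1,m) & (\so{2r+m},\so r+\so{r+m}),\\
BC_1(1,8) & (\su6,\un5),\\
C_3(1,2) & (\su6,\su3+\su3+\R),\\
C_3(1,4) & (\so{12},\un6).
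\end{array}
\]
\end{enumerate}

\begin{table}[ht]
\small\setlength{\tabcolsep}{4pt}\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|l|l|}
\hline & $\fg$ & $\fh$ & $\Sigma$\\ \hline\hline
E\,I & $\fe_6$ & $\sy4$ & split\\
E\,II & $\fe_6$ & $\su6+\sy1$ & $F_4(1,2)$\\
E\,III & $\fe_6$ & $\so{10}+\R$ & $BC_2(1,6,8)$\\
E\,IV & $\fe_6$ & $\ff_4$ & $A_2(8)$\\ \hline
F\,I & $\ff_4$ & $\sy3+\sy1$ & split\\
F\,II & $\ff_4$ & $\so9$ & $BC_1(7,8)$\\ \hline
\end{tabular}\quad
\begin{tabular}{|l|c|l|l|}
\hline & $\fg$ & $\fh$ & $\Sigma$\\ \hline\hline
E\,V & $\fe_7$ & $\su8$ & split\\
E\,VI & $\fe_7$ & $\so{12}+\sy1$ & $F_4(1,4)$\\
E\,VII & $\fe_7$ & $\fe_6+\R$ & $C_3(1,8)$\\ \hline
E\,VIII & $\fe_8$ & $\so{16}$ & split\\
E\,IX & $\fe_8$ & $\fe_7+\sy1$ & $F_4(1,8)$\\ \hline
G & $\fg_2$ & $\sy1+\sy1$ & split\\ \hline
\end{tabular}
\medskip
\caption{Involutions and their restricted roots.}\label{TInv}
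\end{table}

Now let $(\fl,\fk)$ be any symmetric pair with $\fl$ compact. Split the centre
of $\fl$ into eigenspaces of the involution, and group the simple ideals into
orbits. This gives
\begin{equation}\label{EqDec}
(\fl,\fk)=(\fl_1,\fk_1)+(\R^d,0)+(\fl_0,\fl_0),
\end{equation}
where $(\fl_1,\fk_1)$ is a sum of irreducible pairs of compact type. By (F3),
its summands can be read off from the components of the restricted root system
of $(\fl,\fk)$. The number $d$ is the codimension of the span of these roots.

\begin{lemma}\label{LmInn}
If $\fg$ is exceptional, involutions which are conjugate in $\Aut\fg$ are
conjugate under $\Inn\fg$.
\end{lemma}

\begin{proof}
By (F1) it suffices to show that every involution of $\fe_6$ commutes with an
outer automorphism. An outer involution commutes with itself. An inner one lies
in a maximal torus, and so commutes with an involution of class E\,I inverting
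that torus.
\end{proof}

\section{Conjugate involutions and construction of examples}\label{SCon}

Let $\s$ be an involution of an exceptional compact Lie algebra $\fg$, with
notation as above. A \emph{signature} is a nontrivial homomorphism
$\eps\colon\Z\Sigma\to\{\pm1\}$. Put
$\Sigma_\eps=\{\lambda\in\Sigma\mid\eps(\lambda)=1\}$.

For $X\in\fa$, the automorphism $\exp\ad X$ acts on $\fg_\lambda$ by
$e^{i\lambda(X)}$. Since $\Z\Sigma$ is a lattice of full rank in $\fa^*$, this
identifies the torus $A$ with $\Hom(\Z\Sigma,\mathrm U(1))$. So the involutions
in $A$ correspond to the signatures. We write $t_\eps$ for the one corresponding
to $\eps$.

\begin{proposition}\label{Prop}
\leavevmode
\begin{enumerate}
\item The group $\Gamma_\eps=\langle\s,t_\eps\rangle$ is a four-group, and
$t_\eps\s$ is conjugate to $\s$. The conjugacy class of $\Gamma_\eps$ depends
only on the $W$-orbit of $\eps$.
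\item Every four-group $\langle\s,\tau\rangle$ with $\tau$ conjugate to $\s$ is
conjugate to some $\Gamma_\eps$.
\item Let $\fk$ be the fixed algebra of $\Gamma_\eps$ and let
$\fl=\fg^{t_\eps}$. The symmetric pair $(\fl,\fk)$ has restricted root system
$\Sigma_\eps\subset\fa^*$, with the multiplicities inherited from~$\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\s a\s=a^{-1}$ for $a\in A$. Hence
\[
a\s a^{-1}=a^2\s,
\]
and an element $t\in A$ commutes with $\s$ if and only if $t^2=1$. As every
element of $A$ is a square, this gives the first sentence of (1). The second
follows from (F2), since $H$ centralizes $\s$.

In (2), Lemma~\ref{LmInn} and (F2) give $\tau=ha\s a^{-1}h^{-1}$ with $h\in H$
and $a\in A$. After conjugation by $h^{-1}$, which fixes $\s$, we have
$\tau\s=a^2\in A$. This element is an involution, so it is some $t_\eps$.

For (3), note that $\fl_\CC=\fg_0+\sum_{\lambda\in\Sigma_\eps}\fg_\lambda$ and
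$\fk=\fl^\s$, and that $\fa$ is a maximal abelian subspace of $\fl\cap\fp$.
\end{proof}

We now list the signatures up to $W$. Recall the isomorphisms
$\so3\cong\sy1$, $\so4\cong\sy1+\sy1$, $\so5\cong\sy2$ and $\so6\cong\su4$.

\begin{example}\label{EgSplit}
Let $\s$ be one of the five split involutions. Then $A$ is a maximal torus of
$\Inn\fg$. By Lemma~\ref{LmInn}, the $W$-orbits of signatures therefore
correspond bijectively to the classes of inner involutions in Table~\ref{TInv}.
The pair $(\fl,\fk)$ is again split. So $\fk$ is obtained from $\fl$ by dropping
the centre and replacing each simple ideal with the subalgebra of its split
pair, given by \eqref{EqSplit}, E\,I or E\,V. This yields ten four-groups:
\begin{center}
\small\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|l|l|l|l|}
\hline $\s$ & $t_\eps$ & $\fl$ & $\fk$\\ \hline\hline
E\,I & E\,II & $\su6+\sy1$ & $\so6+\R$\\
 & E\,III & $\so{10}+\R$ & $\so5+\so5$\\ \hline
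E\,V & E\,V & $\su8$ & $\so8$\\
 & E\,VI & $\so{12}+\sy1$ & $\so6+\so6+\R$\\
 & E\,VII & $\fe_6+\R$ & $\sy4$\\ \hline
E\,VIII & E\,VIII & $\so{16}$ & $\so8+\so8$\\
 & E\,IX & $\fe_7+\sy1$ & $\su8+\R$\\ \hline
F\,I & F\,I & $\sy3+\sy1$ & $\un3+\R$\\
 & F\,II & $\so9$ & $\so4+\so5$\\ \hline
G & G & $\sy1+\sy1$ & $\R^2$\\ \hline
\end{tabular}
\end{center}
\end{example}

\begin{example}\label{EgRest}
For the other seven involutions, $\Sigma$ is one of five root systems, which we
write in the usual coordinates.

\emph{Type $F_4$.} By the case F\,I above, this root system has two orbits of
signatures. They are represented by
$\eps(\lambda)=(-1)^{\langle\lambda,v\rangle}$ with $v=2e_1$ and $v=e_1+e_2$.
For the first, $\Sigma_\eps=\{\pm e_j,\pm e_j\pm e_k\}=B_4$. For the second,
$\Sigma_\eps=C_3+A_1$ consists of the roots orthogonal to $v$ and the long roots
$\pm v$.

\emph{Type $C_3$.} Here $\Sigma=\{\pm2e_j,\pm e_j\pm e_k\}$. Extend $\eps$ to a
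character of $\Z^3$, with value $z_j$ at $e_j$. Then $z_j^2=\pm1$ and
$z_j/z_k=\pm1$. The group $W$ permutes and inverts the $z_j$, and replacing $z$
by $-z$ does not change $\eps$. So we may take $z=(1,1,-1)$ or $z=(i,i,i)$. In
the first case $\Sigma_\eps=C_2+\{\pm2e_3\}$, where $C_2\cong B_2$. In the
second, $\Sigma_\eps=\{e_j-e_k\}=A_2$.

\emph{Type $BC_2$.} Up to $W$, the pair $(\eps(e_1),\eps(e_2))$ is $(-1,-1)$ or
$(1,-1)$. Accordingly $\Sigma_\eps$ is $\{\pm2e_1,\pm2e_2,\pm e_1\pm e_2\}$ or
$\{\pm e_1,\pm2e_1\}+\{\pm2e_2\}$.

\emph{Type $BC_1$.} There is one signature, and $\Sigma_\eps=\{\pm2e_1\}$.

\emph{Type $A_2$.} There are three signatures, each trivial on exactly one pair
of opposite roots. They form one orbit.

These are the twelve cases of Table~\ref{TRest}, which is read from left to
right. Proposition~\ref{Prop}(3) and (F3) give the summand $(\fl_1,\fk_1)$ in
\eqref{EqDec}, and $d=\rk\Sigma-\rk\Sigma_\eps$. In Table~\ref{TInv}, only one
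class of involutions of $\fg$ has $\fl_1$ as an ideal of its fixed algebra. This
determines the class of $t_\eps$, and hence $\fl$ and $\fl_0$. Finally,
$\fk=\fk_1+\fl_0$.
\end{example}

\begin{table}[ht]
\footnotesize\setlength{\tabcolsep}{4pt}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|c|l|c|}
\hline $\s$ & $\Sigma_\eps$ & $\fl_1$ & $\fk_1$ & $d$ & $t_\eps$ & $\fl_0$\\
\hline\hline
E\,II & $B_4(1,2)$ & $\so{10}$ & $\so4+\so6$ & 0 & E\,III & $\R$\\
 & $C_3(1,2)+A_1(1)$ & $\su6+\sy1$ & $\su3+\su3+\R^2$ & 0 & E\,II & 0\\ \hline
E\,VI & $B_4(1,4)$ & $\so{12}$ & $\so4+\so8$ & 0 & E\,VI & $\sy1$\\
 & $C_3(1,4)+A_1(1)$ & $\so{12}+\sy1$ & $\un6+\R$ & 0 & E\,VI & 0\\ \hline
E\,IX & $B_4(1,8)$ & $\so{16}$ & $\so4+\so{12}$ & 0 & E\,VIII & 0\\
 & $C_3(1,8)+A_1(1)$ & $\fe_7+\sy1$ & $\fe_6+\R^2$ & 0 & E\,IX & 0\\ \hline
E\,VII & $B_2(1,8)+A_1(1)$ & $\so{12}+\sy1$ & $\so{10}+\R^2$ & 0 & E\,VI & 0\\
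 & $A_2(8)$ & $\fe_6$ & $\ff_4$ & 1 & E\,VII & 0\\ \hline
E\,III & $B_2(1,6)$ & $\so{10}$ & $\so8+\R$ & 0 & E\,III & $\R$\\
 & $BC_1(1,8)+A_1(1)$ & $\su6+\sy1$ & $\un5+\R$ & 0 & E\,II & 0\\ \hline
F\,II & $A_1(7)$ & $\so9$ & $\so8$ & 0 & F\,II & 0\\ \hline
E\,IV & $A_1(8)$ & $\so{10}$ & $\so9$ & 1 & E\,III & 0\\ \hline
\end{tabular}
\medskip
\caption{The non-split cases. The type of $\Gamma_\eps$ is $(\s,\s,t_\eps)$ and
its fixed algebra is $\fk_1+\fl_0$.}\label{TRest}
\end{table}

The $10+12$ cases of these two examples are exactly the $22$ unstarred rows of
Table~\ref{TMain}. One further construction gives both starred rows.

\begin{example}\label{EgTwo}
Let $\s$ be of class E\,IV or E\,VII, so that $\fh'=[\fh,\fh]$ is $\ff_4$ or
$\fe_6$. Let $H'\subset H$ be the corresponding connected subgroup. The kernel
of $H'\to\Inn\fh'$ is the centre of $H'$, which has order $1$ or $3$. Take an
involution in $\Inn\fh'$ of class F\,I or E\,II, respectively, and let
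$\tau_0\in H'$ be the cube of a preimage. Then $\tau_0$ is an involution lifting
the given one. It commutes with $\s$ and fixes the centre of $\fh$. Thus
$\langle\s,\tau_0\rangle$ is a four-group, and its fixed algebra is
$\sy3+\sy1\subset\fe_6$ or $\su6+\sy1+\R\subset\fe_7$.
\end{example}

\section{The classification in the exceptional case}\label{SClass}

\begin{lemma}\label{LmThree}
Let $\Gamma$ be a four-group on an exceptional $\fg$ whose three involutions are
pairwise non-conjugate. Then its type and fixed algebra are given by a starred
row of Table~\ref{TMain}, and $\Gamma$ is conjugate to the group of
Example~\ref{EgTwo}.
\end{lemma}

\begin{proof}
Only $\fe_6$ and $\fe_7$ have more than two classes of involutions.

Let $\fg=\fe_6$. As there are only two inner classes, $\Gamma$ contains an outer
involution, and hence exactly two: $\s$ of class E\,IV and $\tau$ of class
E\,I. Then $\fk=\ff_4^{\,\tau}$ is $\ff_4$, $\so9$ or $\sy3+\sy1$. Also
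$\fk\subset\fg^\tau=\sy4$. The first two algebras have dimension at least
$36=\dim\sy4$ and are not isomorphic to $\sy4$, so $\fk=\sy3+\sy1$. By
\eqref{EqDim}, $\dim\fg^{\s\tau}=78+48-52-36=38$, so $\s\tau$ is of class E\,II.

Let $\fg=\fe_7$. The type must be E\,V-VI-VII, so \eqref{EqDim} gives
$\dim\fk=(63+69+79-133)/2=39$. Write $\Gamma=\langle\s,\tau\rangle$ with $\s$ of
class E\,VII. Then $\fk=\fe_6^{\,\tau}+\R^\tau$, where
$\dim\fe_6^{\,\tau}\in\{36,38,46,52,78\}$. Hence $\tau$ is of class E\,II on
$\fe_6$ and trivial on $\R$, and $\fk=\su6+\sy1+\R$.

In both cases, Lemma~\ref{LmInn} for $\fh'$ allows us to conjugate by $H'$ so
that $\tau=\tau_0$ on $\fh$. Then $z=\tau_0\tau$ is trivial on $\fh$, so it
centralizes $H$, and in particular $\tau_0$. Hence $\tau$ and $\tau_0$ commute
and $z^2=1$. The eigenspaces of $z$ on $\fp$ are $\fh$-submodules, so $z=\pm1$
on $\fp$ by (F1). Thus $z\in\{1,\s\}$ and $\Gamma=\langle\s,\tau_0\rangle$.
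\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
By Proposition~\ref{Prop} and Examples~\ref{EgSplit} and~\ref{EgRest}, the
conjugacy classes of four-groups containing two conjugate involutions correspond
bijectively to the unstarred rows. By Lemma~\ref{LmThree}, every other
four-group belongs to a starred row and is determined by that row up to
conjugacy. The two pairs $(\fg,\fk)$ of Example~\ref{EgTwo} appear in no
unstarred row, so both starred rows are realized.
\end{proof}

\section{The classification in the $\mathrm{Spin}(8)$ case}\label{SSpin}

Let $\fg=\so8$. We use triality in the following form, see
\cite[Ch.~IX, \S5, and Ch.~X, \S6.4]{helgason}. The group $\Aut\fg/\Inn\fg$ is
the symmetric group $S_3$, and $\Ad\mathrm O(8)$ is the preimage of a subgroup
of order $2$. If $J\in\mathrm O(8)$ satisfies $J^2=-1$, then $\Ad J$ is
conjugate in $\Aut\fg$ to $\Ad x_0$, where $x_0=\diag(-1,-1,1,\dots,1)$; this is
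the isomorphism $\mathfrak{so}^*(8)\cong\so{6,2}$.

\begin{proof}[Proof of Theorem~\ref{Th2}]
Let $\Gamma$ be a four-group. By Sylow's theorem in $S_3$ we may assume that
$\Gamma=\langle\Ad x,\Ad y\rangle$ with $x,y\in\mathrm O(8)$. Then $xy=\pm yx$,
and each of $x$, $y$, $xy$ has square $\pm1$. If all three squares are $1$, then
$xy=yx$.

Suppose instead that one of the three, say $J$, has square $-1$. Then $x$ and
$y$ are linear or antilinear isometries of $(\R^8,J)=\CC^4$. Complex conjugation
on $\CC^4$ has real determinant $1$, so $x,y\in\mathrm{SO}(8)$. Thus $\Gamma$,
and with it each of its conjugates, lies in $\Inn\fg=\Ad\mathrm{SO}(8)$. By
triality we may therefore replace $\Gamma$ with a conjugate
$\langle\Ad x,\Ad y\rangle$ in which $x=x_0$. Since $\tr x_0\neq0$, we cannot
have $yxy^{-1}=-x$.

In either case we now have $x^2=1$ and $xy=yx$, and $\fk$ is the centralizer of
$x$ and $y$ in $\so8$. If $y^2=1$, then $\fk=\sum\so{n_i}$, where the $n_i$ are
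the dimensions of the nonzero joint eigenspaces. There are three or four of
these, because none of $x$, $y$, $xy$ is scalar. If $y^2=-1$, then $x=x_0$ and
$y$ is a complex structure preserving $\R^2\oplus\R^6$, so $\fk=\un1+\un3$.
Conversely, such matrices $x,y$ realize every subalgebra in the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{araki} S.~Araki, \emph{On root systems and an infinitesimal
classification of irreducible symmetric spaces}, J. Math. Osaka City Univ.
\textbf{13} (1962), 1--34.

\bibitem{bi} K.~Baba and O.~Ikawa, \emph{Compact symmetric triads and symmetric
triads with multiplicities}, arXiv:2506.02511.

\bibitem{bg} Y.~Bahturin and M.~Goze, \emph{$\ZZ$-symmetric spaces}, Pacific J.
Math. \textbf{236} (2008), 1--21.

\bibitem{berger} M.~Berger, \emph{Les espaces sym\'etriques non compacts}, Ann.
Sci. \'Ecole Norm. Sup. (3) \textbf{74} (1957), 85--177.

\bibitem{cn} B.-Y.~Chen and T.~Nagano, \emph{Totally geodesic submanifolds of
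symmetric spaces, II}, Duke Math. J. \textbf{45} (1978), 405--425.

\bibitem{ch} M.-K.~Chuah and J.-S.~Huang, \emph{Double Vogan diagrams and
semisimple symmetric spaces}, Trans. Amer. Math. Soc. \textbf{362} (2010),
1721--1750.

\bibitem{helgason} S.~Helgason, \emph{Differential geometry, Lie groups, and
symmetric spaces}, Academic Press, New York, 1978.

\bibitem{helminck} A.~G.~Helminck, \emph{Algebraic groups with a commuting pair
of involutions and semisimple symmetric spaces}, Adv. Math. \textbf{71} (1988),
21--91.

\bibitem{hy} J.-S.~Huang and J.~Yu, \emph{Klein four-subgroups of Lie algebra
automorphisms}, Pacific J. Math. \textbf{262} (2013), 397--420;
arXiv:1108.2397.

\bibitem{kollross} A.~Kollross, \emph{Exceptional $\ZZ$-symmetric spaces},
Pacific J. Math. \textbf{242} (2009), 113--130; arXiv:0808.0306.

\bibitem{lutz} R.~Lutz, \emph{Sur la g\'eom\'etrie des espaces
$\Gamma$-sym\'etriques}, C. R. Acad. Sci. Paris S\'er.~I Math. \textbf{293}
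(1981), 55--58.

\bibitem{ns} T.~Nagano and M.~Sumi, \emph{The spheres in symmetric spaces},
Hokkaido Math. J. \textbf{20} (1991), 331--352.

\bibitem{os} T.~Oshima and J.~Sekiguchi, \emph{Eigenspaces of invariant
differential operators on an affine symmetric space}, Invent. Math. \textbf{57}
(1980), 1--81.

\end{thebibliography}

\end{document}
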